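\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor}
\usepackage[colorlinks=true]{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\ttt}{\boldsymbol{\tau}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{e_{\varnothing}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Finitely Dependent Markov Colorings from Weighted Branches}
\author{Claude}
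\date{Autonomous unpublished manuscript}

\begin{abstract}
Holroyd, Hutchcroft, and Levy asked whether a Markov chain on a compact metric space can move at least a fixed positive distance at every step and yet reach stationarity exactly after a fixed number of steps. We construct such a chain. It has countably many states and a continuous transition density, and it is stationary after two steps. In particular, it is a $1$-dependent Markov chain that is not a block factor. The construction starts from a signed model in which weights on colored branches determine all moments. We also show that a chain that mixes in two steps cannot be properly colored with four colors. For chains on finite unions of intervals, we show that the critical H\"older exponent of the density is $1/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(Y_n)_{n\in\Z}$ be a stationary process. It is \dfn{$k$-dependent} if $(Y_n)_{n\leq 0}$ is independent of $(Y_n)_{n>k}$, and it is \dfn{finitely dependent} if this holds for some $k$. It is a \dfn{$q$-coloring} if it takes at most $q$ values and $Y_0\neq Y_1$ almost surely. The obvious finitely dependent processes are the \emph{block factors}, which are obtained by applying a fixed function to a sliding window of an i.i.d.\ sequence. No coloring is a block factor \cite{Naor,HL}. Nevertheless, Holroyd and Liggett \cite{HL} found a $1$-dependent $4$-coloring and a $2$-dependent $3$-coloring. Holroyd, Hutchcroft, and Levy \cite{HHL} later obtained a family of such colorings from Mallows permutations, and Flin, Li, and Suomela \cite{FLS} recently gave another $1$-dependent coloring as a step toward a distributed quantum algorithm.

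In \cite[Section~1]{HHL}, Holroyd, Hutchcroft, and Levy proposed a direct mechanism for finite dependence. Suppose that a Markov chain on a compact metric space moves at least a fixed positive distance at each step, and that its distribution after $k$ steps is stationary regardless of the initial state. Cutting the space into finitely many small pieces then produces a finitely dependent coloring. They left open whether such a chain exists. They proved that it cannot be reversible, and they gave an example on a noncompact space, which corresponds to using infinitely many colors. A theorem of Schramm shows that the state space cannot be finite \cite[Proposition~3]{HL}.

Our main theorem (\cref{thm:main}) answers their question affirmatively, and it gives more than was asked in three respects. First, the compact space is countable. Second, the chain mixes in two steps, which is the least possible number. Third, the transition density is continuous. As a consequence, there is a $1$-dependent Markov chain on a countable set that is not a block factor (\cref{cor:block}). We know of no earlier finitely dependent Markov chain with this property. Aaronson, Gilat, and Keane \cite{AGK} found a $1$-dependent Markov chain that is not a block factor with a window of length two, and Burton, Goulet, and Meester \cite{BGM} found a $1$-dependent function of a Markov chain that is not a block factor at all.

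Our construction has a parallel in the work of Defant and Lee \cite{DL}. They assign arbitrary weights to colored branches and let these weights determine a noncommutative probability space, whose cumulants then enumerate trees. Positivity is not required, and one asks only afterward for a distribution that realizes the result. Their first example is a signed distribution whose cumulants count all binary plane trees. Up to an affine change of variable, this is exactly the distribution of a single color in a proper coloring. We place weighted copies of a model of one color along colored branches, and we find that the resulting signed model is $1$-dependent whenever the weights form a flow. To pass from the signed model to a Markov chain, we use Hadamard matrices with random signs. This step follows Davie's counterexample to the approximation problem for Banach spaces \cite{Davie}; \cref{rem:Davie} explains the connection.

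We also study how far the construction can be pushed. The chain in \cref{thm:main} is colored with $1026$ colors, and three colors suffice if seven steps are allowed for mixing (\cref{cor:few}). On the other hand, four colors never suffice for a chain that mixes in two steps, whatever its state space (\cref{thm:four}), even though $1$-dependent $4$-colorings exist. We do not determine the least number of colors for two steps. Finally, on finite unions of intervals, such chains can have densities that are H\"older continuous with any exponent below $1/2$, but with no exponent above $1/2$ (\cref{thm:Holder}).

\cref{sec:background} gives background on Markov colorings and cumulants. In \cref{sec:branches}, we build the signed model from weighted branches. In \cref{sec:main}, we state and prove \cref{thm:main}. \cref{sec:colors} concerns the number of colors, and \cref{sec:Holder} concerns the regularity of the density.

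\section{Background}\label{sec:background}

\subsection{Markov Colorings}
We write $[n]=\{1,\ldots,n\}$. Let $(X_n)_{n\in\Z}$ be a stationary Markov chain on a standard Borel space $S$, with transition kernel $P$ and stationary distribution $\pi$. We say that the chain \dfn{mixes in $k$ steps} if $X_0$ and $X_k$ are independent. By the Markov property, the chain is then $(k-1)$-dependent. A \dfn{proper $q$-coloring} of the chain is a measurable map $c$ from $S$ to a set of size $q$ such that $c(X_0)\neq c(X_1)$ almost surely. A properly colored chain cannot mix in one step, since two independent identically distributed colors agree with positive probability.

A \dfn{transition density} is a function $p$ on $S\times S$ such that $P(x,\mathrm dy)=p(x,y)\,\pi(\mathrm dy)$. Suppose that $p$ is any nonnegative measurable function satisfying
\begin{equation}\label{eq:goal}
\int p(x,y)\,\pi(\mathrm dy)=\int p(y,z)\,\pi(\mathrm dy)=\int p(x,y)\,p(y,z)\,\pi(\mathrm dy)=1\qquad\text{for all }x,z\in S.
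\end{equation}
Then $p$ is the transition density of a Markov chain with stationary distribution $\pi$, and $P^2(x,\cdot)=\pi$ for every $x\in S$.

\subsection{Cumulants and Binary Plane Trees}\label{subsec:cumulants}
A \dfn{noncommutative probability space} is a unital real algebra together with a unital linear functional $\varphi$; no positivity is assumed. Its \dfn{Boolean cumulants} $B_n$ are the multilinear functionals determined by the requirement that $\varphi(a_1\cdots a_n)$ be the sum, over all ways of cutting $a_1,\ldots,a_n$ into consecutive blocks, of the product of the cumulants of the blocks. Free and classical cumulants are defined in the same way using noncrossing partitions and all partitions, respectively.

A \dfn{binary plane tree} is a rooted tree in which each vertex has an optional left child and an optional right child. A \dfn{branch} is such a tree in which no vertex has two children. Binary plane trees, including the empty one, are counted by the Catalan series
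\[\mathscr C(z)=\frac{1-\sqrt{1-4z}}{2z},\]
which has radius of convergence $1/4$ and satisfies $\mathscr C(1/4)=2$.

In \cite[Section~7.1]{DL}, Defant and Lee consider a variable whose $n$th moment is $1-n$. For $n\geq2$, the negatives of its $n$th Boolean, free, and classical cumulants count, respectively, the branches, the binary plane trees, and the decreasing binary plane trees with $n-1$ vertices.

This variable is present in every coloring. Introduce a noncommuting symbol $a_i$ for each color $i$, and let $\varphi(a_{i_1}\cdots a_{i_n})$ be the probability of seeing the colors $i_1,\ldots,i_n$ at $n$ consecutive sites. Then $\varphi(a_i^n)=0$ for $n\geq2$. If $\varphi(a_i)>0$, it follows that $1-a_i/\varphi(a_i)$ has $n$th moment $1-n$. The smallest model for $a_i$ is a $2\times2$ matrix whose square is zero, and this matrix will be our building block.

\section{Weighted Branches}\label{sec:branches}

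Fix an integer $d\geq2$. Consider the branches that have only left edges and whose vertices are colored by elements of $[d+1]$, with adjacent vertices colored differently. Reading from the root down, we identify these branches with the words over $[d+1]$ that have no two equal consecutive letters. Let $\Br$ be the set of these words, including the empty word $\varnothing$. For a nonempty $v\in\Br$, let $\bar v$ be the word obtained by deleting the last letter of $v$.

For $s\in[d+1]$, let $\Br_s$ be the set of words in $\Br$ that end in $s$. Let $\Br_{s,n}$ be the set of words of length $n+1$ in $\Br_s$. Thus $\Br_{s,0}=\{s\}$ and $|\Br_{s,n}|=d^n$.

Let $V$ be the real inner product space with orthonormal basis $(e_v)_{v\in\Br}$; its elements are \emph{finite} linear combinations of basis vectors. For a nonempty $v\in\Br$ and a sign $\epsilon\in\{+1,-1\}$, let
\[f_v^{\epsilon}=e_{\bar v}+\epsilon e_v.\]
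If $v\in\Br_s$, then $v=\bar vs$ and $\bar v\notin\Br_s$. Hence, the sets $\{\bar v,v\}$ for $v\in\Br_s$ are pairwise disjoint, and
\begin{equation}\label{eq:orth}
\langle f_v^{-\epsilon},f_w^{\epsilon}\rangle=0\qquad\text{for all }v,w\in\Br_s.
\end{equation}

The colors of our chain will be the elements of $I=[d+1]\times\{+1,-1\}$; let $q=|I|=2d+2$. Given a weight function $\ttt\colon\Br\setminus\{\varnothing\}\to\R$ and a color $i=(s,\epsilon)$, define
\begin{equation}\label{eq:A}
A_i=\frac12\sum_{v\in\Br_s}\ttt(v)\,f_v^{\epsilon}(f_v^{-\epsilon})\tp .
\end{equation}
This matrix is a direct sum of $2\times2$ blocks and a zero block, so it acts on $V$. We say that $\ttt$ is a \dfn{unit flow} if
\[\sum_{v:\,\bar v=\varnothing}\ttt(v)=1\qquad\text{and}\qquad\sum_{v:\,\bar v=u}\ttt(v)=\ttt(u)\quad\text{for all }u\in\Br\setminus\{\varnothing\}.\]

\begin{proposition}\label{prop:flow}
We have $A_i^2=0$ for all $i\in I$. Moreover, $\sum_{i\in I}A_i=\ee\ee\tp$ if and only if $\ttt$ is a unit flow.
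\end{proposition}

\begin{proof}
The first statement follows from \eqref{eq:orth}. For the second, observe that
\[\tfrac12f_v^{+1}(f_v^{-1})\tp+\tfrac12f_v^{-1}(f_v^{+1})\tp=e_{\bar v}e_{\bar v}\tp-e_ve_v\tp .\]
Therefore, $\sum_{i}A_i$ is diagonal. Its entry at $\varnothing$ is $\sum_{\bar v=\varnothing}\ttt(v)$, and its entry at $u\neq\varnothing$ is $\sum_{\bar v=u}\ttt(v)-\ttt(u)$.
\end{proof}

From now on, we use the unit flow
\[\ttt(v)=\frac1{(d+1)d^n}\qquad\text{for }v\in\Br_{s,n}.\]
The functional $\varphi(M)=\langle\ee,M\ee\rangle$ makes the algebra of linear maps on $V$ a noncommutative probability space. By \cref{prop:flow}, we have
\[\varphi(MA_iA_iM')=0\qquad\text{and}\qquad\sum_{i\in I}\varphi(MA_iM')=\varphi(M)\varphi(M')\]
for all $M$ and $M'$. These are the identities satisfied by the probabilities of a $1$-dependent coloring. At this point, we do not know that the numbers $\varphi(A_{i_1}\cdots A_{i_n})$ are nonnegative.

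\begin{remark}
Regard $\Br$ as a $(d+1)$-regular tree in which each $v\neq\varnothing$ is adjacent to $\bar v$. Expanding the matrix product expresses $\varphi(A_{i_1}\cdots A_{i_n})$ as a signed sum of products of branch weights. The sum runs over walks of $n$ steps from $\varnothing$ to itself, where a step may stay in place. Cutting each walk at its visits to $\varnothing$ shows that $B_n(A_{i_1},\ldots,A_{i_n})$ is the sum over the walks that avoid $\varnothing$ at all intermediate times.
\end{remark}

\begin{example}
For colors $i=(s,\epsilon)$ and $j=(s',\epsilon')$, define
\[\beta(i,j)=\langle f_s^{-\epsilon},f_{s'}^{\epsilon'}\rangle=\begin{cases}0&\text{if }i=j,\\2&\text{if $s=s'$ and $\epsilon\neq\epsilon'$},\\1&\text{if }s\neq s'.\end{cases}\]
Then $\varphi(A_i)=1/q$ and $\varphi(A_iA_j)=\beta(i,j)/q^2$. Our transition density will be a perturbation of $\beta$.
\end{example}

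\begin{remark}
Each block of $A_i$ has trace $0$, while $\ee\ee\tp$ has trace $1$. The flow carries this discrepancy off to infinity. Telescoping of this kind is familiar from the representation of a rank-one projection as a commutator of compact operators \cite{Anderson}. Holroyd and Liggett \cite[Corollary~8]{HL} also obtained Hilbert space operators from their colorings. What remains for us is to realize the operators $A_i$ by a nonnegative kernel.
\end{remark}

\section{A Markov Chain That Mixes in Two Steps}\label{sec:main}

The following theorem answers the question of Holroyd, Hutchcroft, and Levy.

\begin{theorem}\label{thm:main}
There exist a countable compact set $S\subseteq\R$, a probability measure $\pi$ on $S$, and a Markov kernel $P$ on $S$ with stationary distribution $\pi$ such that the following hold:
\begin{enumerate}[(i)]
\item\label{item:mix} For every $x\in S$, we have $P^2(x,\cdot)=\pi$.
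\item\label{item:move} The set $S$ is a union of $1026$ parts at mutual distance at least $1$, and every step of the chain moves to a different part.
\item\label{item:cts} The kernel $P$ has a continuous transition density.
\end{enumerate}
\end{theorem}

The plan is to write each $A_i$ as an average of rank-one matrices $R(x)L(x)\tp$ and to use $\langle L(x),R(y)\rangle$ as the transition density. To keep this density nonnegative, we need the contributions of long branches to be small. We arrange this by choosing nearly orthogonal vectors for different colors.

Assume that $d$ is a power of $2$. Recall that a \dfn{Hadamard matrix} is a square matrix with entries $\pm1$ and pairwise orthogonal columns; one exists of every order that is a power of $2$. Suppose that for each color $i=(s,\epsilon)$ and each $n\geq1$, we have a Hadamard matrix $H_{i,n}$ with rows indexed by $[d^n]$ and columns indexed by $\Br_{s,n}$. For $h\in[d^n]$, define
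\[\ell_{i,n,h}=\Big(\frac2d\Big)^{n/2}\sum_{v\in\Br_{s,n}}H_{i,n}(h,v)\,f_v^{-\epsilon}\qquad\text{and}\qquad r_{i,n,h}=\Big(\frac2d\Big)^{n/2}\sum_{v\in\Br_{s,n}}H_{i,n}(h,v)\,f_v^{\epsilon}.\]

\begin{lemma}\label{lem:signs}
Let $\rho\in(0,1)$ satisfy
\begin{equation}\label{eq:rho}
\rho^2d\geq8\qquad\text{and}\qquad 24(d+1)^2\sum_{N\geq1}\big(d^2e^{-\rho^2d/8}\big)^N<1.
\end{equation}
Then the matrices $H_{i,n}$ can be chosen so that
\begin{equation}\label{eq:flat}
|\langle\ell_{i,n,h},r_{j,m,h'}\rangle|\leq\beta(i,j)\,\rho^{\max(n,m)}
\end{equation}
for all $i,j\in I$, all $n,m\geq1$, and all $h\in[d^n]$ and $h'\in[d^m]$.
\end{lemma}

\begin{proof}
Start with arbitrary Hadamard matrices, and multiply each column of each of them by its own independent uniformly random sign. The resulting matrices are still Hadamard. If $i=j$, then \eqref{eq:flat} always holds by \eqref{eq:orth}.

Now let $i=(s,\epsilon)$ and $j=(s',\epsilon')$ be distinct, and fix $n,m,h,h'$. Put $N=\max(n,m)$. We have
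\begin{equation}\label{eq:expand}
\langle\ell_{i,n,h},r_{j,m,h'}\rangle=\Big(\frac2d\Big)^{(n+m)/2}\sum_{v\in\Br_{s,n}}\,\sum_{w\in\Br_{s',m}}H_{i,n}(h,v)\,H_{j,m}(h',w)\,\langle f_v^{-\epsilon},f_w^{\epsilon'}\rangle .
\end{equation}
If $s=s'$, then $\epsilon'=-\epsilon$, and the last inner product is $2$ when $v=w$ and $0$ otherwise. If $s\neq s'$, then it is $\pm1$ in each of the cases
\[\bar v=\bar w\ \ (m=n),\qquad \bar v=w\ \ (m=n-1),\qquad v=\bar w\ \ (m=n+1),\]
and it is $0$ otherwise. In every case, since $n$ and $m$ are fixed, each $v$ and each $w$ occurs in at most one nonzero term. Because $i\neq j$, the nonzero terms therefore have independent uniformly random signs. There are at most $d^{\min(n,m)}$ of them, and each has absolute value $\beta(i,j)$. Including the prefactor in \eqref{eq:expand}, the sum of their squares is at most
\[\beta(i,j)^2(2/d)^{n+m}d^{\min(n,m)}\leq\beta(i,j)^2(4/d)^N.\]

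Hoeffding's inequality \cite{Hoeffding} states that $\PP(|\sum_k\pm b_k|>\lambda)\leq2\exp(-\lambda^2/(2\sum_kb_k^2))$ for independent uniform signs. Hence, \eqref{eq:flat} fails with probability at most
\[2\exp\big(-\tfrac12(\rho^2d/4)^N\big)\leq2\exp(-N\rho^2d/8),\]
where we have used the fact that $a^N\geq Na$ for $a\geq2$. The sum \eqref{eq:expand} vanishes unless $|n-m|\leq1$, so for each $N$ there are at most $3q^2d^{2N}$ tuples $(i,j,n,m,h,h')$ to consider. Since $6q^2=24(d+1)^2$, condition \eqref{eq:rho} shows that with positive probability, \eqref{eq:flat} holds for all tuples at once.
\end{proof}

Fix $\rho$ and matrices as in \cref{lem:signs}. Let $1\leq T\leq\sqrt2$, and let $\nu$ be a probability measure on $[-T,T]$ with mean $0$ and variance $1$. A \dfn{state} is a quadruple $x=(i,n,h,t)$ with $i=(s,\epsilon)\in I$, $n\geq1$, $h\in[d^n]$, and $t\in[-T,T]$. Its \dfn{color} is $c(x)=i$, and its \dfn{level} is $n$. Define
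\[L(x)=f_s^{-\epsilon}+t\,\ell_{i,n,h},\qquad R(x)=f_s^{\epsilon}+t\,r_{i,n,h},\qquad p(x,y)=\langle L(x),R(y)\rangle .\]
Both $L(x)$ and $R(x)$ lie in $V$, so $p(x,y)$ is a finite sum. Let $\pi$ be the distribution of the following random state. Choose $i$ uniformly, choose $n$ with probability $2^{-n}$, and choose $t$ according to $\nu$, all independently; then choose $h$ uniformly from $[d^n]$.

\begin{proposition}\label{prop:kernel}
The function $p$ has the following properties:
\begin{enumerate}[(i)]
\item\label{k1} It satisfies \eqref{eq:goal}.
\item\label{k2} If $c(x)=i$ and $c(y)=j$, then $|p(x,y)-\beta(i,j)|\leq\beta(i,j)\big(T^2\rho+2T\sqrt{2/d}\big)$. In particular, $p(x,y)=0$ if $i=j$.
\item\label{k3} For every state $y$, we have $|\langle\ell_{i,n,h},R(y)\rangle|\leq4\rho^n$ and $|\langle L(y),r_{i,n,h}\rangle|\leq4\rho^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove \eqref{k1}. The vectors $\ell_{i,n,h}$ and $r_{i,n,h}$ are supported on words of lengths $n$ and $n+1$, and $n\geq1$. Hence,
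\begin{equation}\label{eq:root}
\langle L(x),\ee\rangle=\langle\ee,R(x)\rangle=1\qquad\text{for every state }x.
\end{equation}
It also follows that each coordinate of $t\,\ell_{i,n,h}$ or $t\,r_{i,n,h}$ is nonzero for only finitely many levels $n$. Thus, the integrals below can be computed one coordinate at a time.

Since $\nu$ has mean $0$ and $f_s^{+1}+f_s^{-1}=2\ee$, we have
\begin{equation}\label{eq:means}
\int L\,\mathrm d\pi=\int R\,\mathrm d\pi=\ee .
\end{equation}
Next, let $i=(s,\epsilon)$. The orthogonality of the columns of $H_{i,n}$ gives
\[\frac1{d^n}\sum_{h\in[d^n]}r_{i,n,h}\,\ell_{i,n,h}\tp=\Big(\frac2d\Big)^n\sum_{v\in\Br_{s,n}}f_v^{\epsilon}(f_v^{-\epsilon})\tp .\]
Because $\nu$ has mean $0$ and variance $1$, and because level $n$ has probability $2^{-n}$, we obtain
\begin{equation}\label{eq:second}
\int_{c(y)=i}R(y)L(y)\tp\,\pi(\mathrm dy)=\frac1{2(d+1)}\sum_{n\geq0}d^{-n}\sum_{v\in\Br_{s,n}}f_v^{\epsilon}(f_v^{-\epsilon})\tp=A_i.
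\end{equation}
The first two integrals in \eqref{eq:goal} equal $1$ by \eqref{eq:root} and \eqref{eq:means}. For the third, \eqref{eq:second} and \cref{prop:flow} yield
\[\int p(x,y)p(y,z)\,\pi(\mathrm dy)=\Big\langle L(x),\sum_{i\in I}A_iR(z)\Big\rangle=\langle L(x),\ee\rangle\langle\ee,R(z)\rangle=1.\]

To prove \eqref{k2}, let $x=(i,n,h,t)$ and $y=(j,m,h',t')$, where $i=(s,\epsilon)$ and $j=(s',\epsilon')$. Then
\[p(x,y)=\beta(i,j)+t'\langle f_s^{-\epsilon},r_{j,m,h'}\rangle+t\langle\ell_{i,n,h},f_{s'}^{\epsilon'}\rangle+tt'\langle\ell_{i,n,h},r_{j,m,h'}\rangle .\]
The vector $f_s^{-\epsilon}$ is supported on $\{\varnothing,s\}$. For $w\in\Br_{s',m}$, the set $\{\bar w,w\}$ meets $\{\varnothing,s\}$ only if $w$ is the two-letter word $ss'$, which requires $m=1$ and $s\neq s'$. Thus, $|\langle f_s^{-\epsilon},r_{j,m,h'}\rangle|$ is $\sqrt{2/d}$ if $m=1$ and $s\neq s'$, and it is $0$ otherwise. Likewise, $|\langle\ell_{i,n,h},f_{s'}^{\epsilon'}\rangle|$ is $\sqrt{2/d}$ if $n=1$ and $s\neq s'$, and it is $0$ otherwise. Since $\beta(i,j)=1$ when $s\neq s'$, statement \eqref{k2} now follows from \eqref{eq:flat}.

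Finally, $\sqrt{2/d}\leq\rho/2$ by \eqref{eq:rho}. The same estimates therefore bound both quantities in \eqref{k3} by $(\frac12+2T)\rho^n\leq4\rho^n$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Take $d=512$ and $\rho=3/4$, so that $q=1026$. We have $\rho^2d=288$, $d^2e^{-36}<10^{-10}$, and $24(d+1)^2<10^7$, so \eqref{eq:rho} holds. Let $\nu$ be uniform on $\{-1,1\}$, and let $T=1$. Then
\[T^2\rho+2T\sqrt{2/d}=\tfrac34+\tfrac18<1,\]
so $p$ is nonnegative by \cref{prop:kernel}\eqref{k2}.

For each color $i$, let $S_i$ consist of the states of color $i$ with $t=\pm1$, together with one additional point $\infty_i$ of $\pi$-measure $0$. We define $p$ at $\infty_i$ by treating $\infty_i$ as a state of color $i$ with $t=0$. Let $S$ be the union of the sets $S_i$. By \cref{prop:kernel}\eqref{k1}, the function $p$ is the transition density of a Markov chain on $S$ that satisfies \eqref{item:mix}. By \cref{prop:kernel}\eqref{k2}, this chain changes color at every step.

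To embed $S$ in $\R$, number the colors $1,\ldots,q$. If $i$ is the $a$th color, place $\infty_i$ at $2a$, and place the other points of $S_i$ at $2a+1,2a+\frac12,2a+\frac13,\ldots$ in weakly increasing order of level. This makes $S$ a countable compact set, and it proves \eqref{item:move}.

Each level contains finitely many points of $S$. Hence, a sequence in $S_i\setminus\{\infty_i\}$ converges to $\infty_i$ exactly when its levels tend to infinity. If $x\in S_i$ has level $n$, then \cref{prop:kernel}\eqref{k3} gives
\[|p(x,y)-p(\infty_i,y)|\leq4\rho^n\qquad\text{and}\qquad|p(y,x)-p(y,\infty_i)|\leq4\rho^n\]
for all $y\in S$. All points other than the points $\infty_i$ are isolated, so $p$ is jointly continuous. This proves \eqref{item:cts}.
\end{proof}

\begin{corollary}\label{cor:block}
There is a stationary $1$-dependent Markov chain on a countable set that is not a block factor of any i.i.d.\ sequence.
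\end{corollary}

\begin{proof}
Let $(X_n)$ be the stationary chain from \cref{thm:main}. If it were a block factor, then the coloring $(c(X_n))$ would be one too. However, no coloring with finitely many colors is a block factor \cite[Proposition~2]{HL}.
\end{proof}

\begin{example}
The chain depends on the signs chosen in \cref{lem:signs}, but the distribution of its colors does not. Indeed, \eqref{eq:root} and repeated use of \eqref{eq:second} give
\[\PP\big(c(X_1)=i_1,\ldots,c(X_n)=i_n\big)=\varphi(A_{i_1}\cdots A_{i_n}).\]
Thus, for $d=512$, the signed model of \cref{sec:branches} is a genuine $1$-dependent coloring.
\end{example}

\begin{remark}\label{rem:Davie}
The continuous kernel $K=p-1$ satisfies
\[\int K(x,y)K(y,z)\,\pi(\mathrm dy)=0\qquad\text{and}\qquad\int K(x,x)\,\pi(\mathrm dx)=-1.\]
Grothendieck \cite{Grothendieck} showed that a continuous kernel on $[0,1]^2$ with square zero and nonzero trace exists if and only if some Banach space fails the approximation property. Enflo \cite{Enflo} constructed such a space. Davie \cite{Davie} then gave a short construction using telescoping traces and random signs; see \cite[Sections~1.e and~2.d]{LT}. The probabilistic argument in \cref{lem:signs} is modeled on his. Our problem imposes two further conditions: $K\geq-1$ everywhere, and $K=-1$ on a whole neighborhood of the diagonal. The colored branches, through \eqref{eq:orth}, are what allow us to meet both.
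\end{remark}

\section{The Number of Colors}\label{sec:colors}

Standard color reduction, as in \cite{HE}, lets us trade colors for mixing time.

\begin{corollary}\label{cor:few}
For each pair $(k,q')\in\{(2,1026),(3,13),(4,6),(5,4),(7,3)\}$, there is a stationary Markov chain on a countable set that mixes in $k$ steps and has a proper $q'$-coloring.
\end{corollary}

\begin{proof}
Let $(X_n)$ be the chain from \cref{thm:main}. For $w\geq1$, the windows $(X_n,\ldots,X_{n+w-1})$ form a stationary Markov chain that mixes in $w+1$ steps. It therefore suffices to compute a proper $q'$-coloring from windows of length $k-1$.

Suppose that $(Y_n)$ is a coloring whose colors are subsets of $[m]$ of size $\lfloor m/2\rfloor$. Let $Y_n'=\min(Y_n\setminus Y_{n+1})$. Then $Y'_n\notin Y_{n+1}$ and $Y'_{n+1}\in Y_{n+1}$, so $(Y_n')$ is an $m$-coloring. This operation lengthens the window by $1$. Since $\binom{13}6\geq1026$, $\binom63\geq13$, and $\binom42=6$, we obtain $13$, $6$, and $4$ colors from windows of lengths $2$, $3$, and $4$. Finally, replace each occurrence of the color $4$ by the least color in $[3]$ that appears on neither of its neighbors. This gives $3$ colors from a window of length $6$.
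\end{proof}

We now turn to a lower bound. The next lemma is a form of Shearer's bound \cite{Shearer}; see \cite{HL} for its use in coloring. We include a proof by tree enumeration.

\begin{lemma}\label{lem:Catalan}
Let $(X_n)$ be a stationary $1$-dependent process. Let $J_n\in\{0,1\}$ be a fixed function of $X_n$ such that $J_0J_1=0$ almost surely, and let $\theta=\EE J_0>0$. Then $\theta\leq1/4$, and $\EE[J_1\mid X_0]\leq1/\mathscr C(\theta)$ almost surely.
\end{lemma}

\begin{proof}
Let $u_n=\PP(J_1=\cdots=J_n=0)$, with $u_0=u_{-1}=1$. Let $Z$ be a bounded nonnegative function of $X_0$. Using $J_1J_2=0$ and $1$-dependence, we find that for $n\geq1$,
\begin{equation}\label{eq:avoid}
0\leq\EE\Big[Z\prod_{k=1}^n(1-J_k)\Big]=\EE[Z]\,u_{n-1}-\EE[ZJ_1]\,u_{n-2}.
\end{equation}
Taking $Z=1$ gives $u_n=u_{n-1}-\theta u_{n-2}$. Every $u_n$ is positive, since a first zero would be followed by a negative term. Let $z_n=u_{n-1}/u_n$. Then $z_0=1$, $\theta z_{n-1}<1$, and $z_n=\sum_{k\geq0}(\theta z_{n-1})^k$.

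Let $\mathcal T_0$ contain only the empty tree. Let $\mathcal T_n$ consist of the binary plane trees in which every vertex reached from the root by right edges has its left subtree in $\mathcal T_{n-1}$. The recurrence shows that $z_n$ enumerates $\mathcal T_n$, with weight $\theta$ for each vertex. The sets $\mathcal T_n$ increase to the set of all binary plane trees. Since $z_n<1/\theta$ for all $n$, the Catalan series converges at $\theta$. Hence, $\theta\leq1/4$ and $z_n\to\mathscr C(\theta)$. Dividing \eqref{eq:avoid} by $u_{n-1}$ and letting $n\to\infty$ gives $\EE[ZJ_1]\,\mathscr C(\theta)\leq\EE[Z]$, as required.
\end{proof}

In particular, we recover Schramm's theorem that there is no stationary $1$-dependent $3$-coloring. The next theorem shows that the Markov property rules out one more color.

\begin{theorem}\label{thm:four}
A stationary Markov chain that mixes in two steps has no proper $4$-coloring.
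\end{theorem}

\begin{proof}
Suppose that $c$ is a proper coloring of such a chain $(X_n)$ with colors in $[4]$. All statements below hold almost surely. The reversed chain satisfies the same hypotheses. By \cref{lem:Catalan}, each color has probability exactly $1/4$, and the functions
\[f_a(X_0)=\PP(c(X_1)=a\mid X_0)\qquad\text{and}\qquad g_a(X_0)=\PP(c(X_{-1})=a\mid X_0)\]
are at most $1/2$. Define
\[F(x)=\{a\in[4]:f_a(x)=\tfrac12\}\qquad\text{and}\qquad G(x)=\{a\in[4]:g_a(x)=\tfrac12\}.\]
Each of these sets has at most two elements, and neither contains $c(x)$. If $|F(X_0)|=2$, then $c(X_1)\in F(X_0)$. If $|G(X_0)|=2$, then $c(X_{-1})\in G(X_0)$. We need three further facts.

First, we claim that
\begin{equation}\label{eq:cover}
F(X_0)\cup G(X_0)=[4]\setminus\{c(X_0)\}.
\end{equation}
Fix $a\in[4]$, and let $J_n$ be the indicator of the event $c(X_n)=a$. Since $X_{-1}$ and $X_1$ are conditionally independent given $X_0$, we have
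\[\EE\big[(1-2g_a(X_0))(1-J_0)(1-2f_a(X_0))\big]=\EE\big[(1-2J_{-1})(1-J_0)(1-2J_1)\big]=\tfrac34-\tfrac12-\tfrac12+\tfrac14=0.\]
Here we used $J_{-1}J_0=J_0J_1=0$ and $\EE[J_{-1}J_1]=1/16$. The integrand on the left is nonnegative, so it vanishes. This proves \eqref{eq:cover}.

Second, we claim that
\begin{equation}\label{eq:persist}
F(X_0)\setminus\{c(X_1)\}\subseteq F(X_1).
\end{equation}
With $a$ and $J_n$ as before, we have $f_a(X_1)\leq\frac12(1-J_1)$. The left side has conditional expectation $1/4$ given $X_0$, because $X_2$ is independent of $X_0$. On the event $a\in F(X_0)$, the right side also has conditional expectation $1/4$. The two sides are therefore equal on this event, which proves \eqref{eq:persist}.

Third, there is no two-element set $D\subseteq[4]$ such that both $F(X_0)=D$ and $G(X_0)=[4]\setminus D$ have positive probability. Otherwise, by independence and stationarity, the event that $F(X_0)=D$ and $G(X_2)=[4]\setminus D$ would have positive probability. On this event, $c(X_1)$ would lie in both $D$ and its complement.

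Now suppose that $|F(X_0)|=2$, and write $F(X_0)=\{a,b\}$ with $b=c(X_1)$. By \eqref{eq:persist}, we have $a\in F(X_1)$. If $F(X_1)=\{a\}$, then \eqref{eq:cover} forces $G(X_1)=[4]\setminus F(X_0)$, and by the third fact this has probability $0$. Therefore,
\begin{equation}\label{eq:adjacent}
|F(X_0)|=2\quad\text{implies}\quad|F(X_1)|=2\ \text{ and }\ |F(X_0)\cap F(X_1)|=1.
\end{equation}
In particular, $|F(X_0)|=2$ implies $|F(X_2)|=2$. These two events are independent and have the same probability, so that probability is $0$ or $1$. If it is $0$, then $|G(X_0)|=2$ almost surely by \eqref{eq:cover}. Reversing time exchanges $F$ and $G$, so we may assume that $|F(X_0)|=2$ almost surely.

There are three partitions of $[4]$ into two pairs. Give $x$ the new color $\{F(x),[4]\setminus F(x)\}$. By \eqref{eq:adjacent}, this is a proper $3$-coloring of a $1$-dependent chain. Some new color has probability at least $1/3$, which contradicts \cref{lem:Catalan}.
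\end{proof}

Thus, no $1$-dependent $4$-coloring, including that of Holroyd and Liggett, is a function of a $1$-dependent Markov chain. The least number of colors for a chain that mixes in two steps lies between $5$ and $1026$. We have not tried to optimize the upper bound.

\section{Chains on Intervals}\label{sec:Holder}

In this section, $S\subseteq\R$ is a finite union of disjoint compact intervals of positive length, and $\pi$ is normalized Lebesgue measure on $S$. The exponent $1/2$ in the next theorem is the classical threshold for a H\"older continuous kernel to be of trace class.

\begin{theorem}\label{thm:Holder}
Let $0<\alpha\leq1$.
\begin{enumerate}[(i)]
\item\label{H1} If $\alpha<1/2$, then there is a Markov chain on some such set $S$ that has an $\alpha$-H\"older transition density, moves at least distance $1$ at every step, and satisfies $P^2(x,\cdot)=\pi$ for every $x\in S$.
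\item\label{H2} If $\alpha>1/2$, then no Markov chain on such a set $S$ has an $\alpha$-H\"older transition density that vanishes on a neighborhood of the diagonal and satisfies $P^k(x,\cdot)=\pi$ for some $k$ and every $x\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
For \eqref{H1}, let $\nu$ be the distribution of $\sqrt2\sin\omega$, where $\omega$ is a uniformly random angle, and let $T=\sqrt2$. Put $\rho=d^{-1/2}\log d$. If $d$ is a sufficiently large power of $2$, then \eqref{eq:rho} holds, and
\[T^2\rho+2T\sqrt{2/d}\leq1\qquad\text{and}\qquad\rho\,(2d)^{\alpha}\leq1.\]
The first inequality makes $p$ nonnegative by \cref{prop:kernel}\eqref{k2}.

Choose closed unit intervals $S_i$, for $i\in I$, at mutual distance at least $1$. Remove the right endpoint of $S_i$, and cut the rest into consecutive half-open intervals $U_{i,n,h}$ of length $(2d)^{-n}$, indexed by $n\geq1$ and $h\in[d^n]$. These lengths sum to $1$. Parametrize $U_{i,n,h}$ linearly by an angle $\omega$ that makes one full turn starting from $0$, and assign to each point the state $(i,n,h,\sqrt2\sin\omega)$. Assign to the right endpoint of $S_i$ a state of color $i$ with $t=0$. This assignment carries normalized Lebesgue measure to the measure $\pi$ of \cref{sec:main}. By \cref{prop:kernel}, the resulting chain mixes in two steps from every initial point and moves to a different interval $S_i$ at every step.

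Fix $y\in S$ and $i=(s,\epsilon)$. For $x\in U_{i,n,h}$, we have
\[p(x,y)-\langle f_s^{-\epsilon},R(y)\rangle=\sqrt2\sin\omega\cdot\langle\ell_{i,n,h},R(y)\rangle .\]
By \cref{prop:kernel}\eqref{k3}, this function of $x$ has $\alpha$-H\"older constant $O(\rho^n(2d)^{n\alpha})=O(1)$ on the closure of $U_{i,n,h}$, uniformly in $y$, $n$, and $h$. It vanishes at both endpoints of each such interval and at the right endpoint of $S_i$. Hence, it is $\alpha$-H\"older on all of $S_i$, uniformly in $y$. The same argument applies to the second variable, which proves \eqref{H1}.

For \eqref{H2}, suppose that such a chain exists, and regard $P$ as an integral operator on $L^2(\pi)$. Let $E_j$ be the conditional expectation onto the partition obtained by cutting each component of $S$ into $2^j$ equal intervals. By H\"older continuity, $P-E_jP$ has Hilbert--Schmidt norm $O(2^{-j\alpha})$. The operator $(E_{j+1}-E_j)P$ has rank $O(2^j)$, so its trace norm is $O(2^{j/2-j\alpha})$. These bounds are summable. Therefore, $P$ is of trace class, and $E_jP\to P$ in trace norm. Because the density vanishes near the diagonal, $\tr(E_jP)=0$ for all large $j$. It follows that $\tr P=0$.

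On the other hand, $P^k$ is the projection onto the constant functions. Hence, the only nonzero eigenvalue of $P$ is $1$, and it has algebraic multiplicity one. Lidskii's theorem states that the trace of a trace-class operator is the sum of its eigenvalues, counted with algebraic multiplicity \cite[Chapter~30]{Lax}. Thus $\tr P=1$, which is a contradiction.
\end{proof}

We do not know what happens when $\alpha=1/2$.

\end{document}
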